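\documentclass[12pt,reqno]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.03in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[A short solution to Berndtsson's problem]
{A Short Solution to Berndtsson's Problem\\[0.3em] via a Neumann Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

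\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li, Sun, Wang and Zhou on the equality
case of Berndtsson's convexity theorem, by solving a Neumann problem on the
total space of the subgeodesic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Canonical metrics in K\"ahler geometry are expected to be unique up to
holomorphic symmetries. The model result is the theorem of Bando and Mabuchi
\cite{BM87}: two K\"ahler--Einstein metrics on a Fano manifold differ by an
automorphism. The variational approach to such results joins two solutions by a
weak geodesic, along which a convex functional has to be affine. One must then
produce a holomorphic vector field from this equality, although the geodesic
has very little regularity.

Berndtsson \cite{Ber15} carried this out for the function
$s\mapsto-\log\int_Xe^{-\phi_s}$, which is convex along subgeodesics of metrics
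on $-K_X$. He showed that if it is affine, then the curvature currents of the
$\phi_s$ are moved into one another by a holomorphic flow. His Theorem~1.2
assumes that $X$ is projective, that $-K_X$ is semipositive, that
$H^{0,1}(X)=0$, and that the subgeodesic is bounded. He left the following
question open.

\begin{problem}[Berndtsson]\label{que:Bern}
Does the conclusion persist if the hypothesis $H^{0,1}(X)=0$ is dropped and
boundedness is weakened to the integrability of each $e^{-\phi_s}$?
\end{problem}

Li, Sun, Wang and Zhou \cite{LSWZ26} recently showed that it does. The purpose
of this paper is to give a short proof of their theorem in its full generality.

For an open interval $I\subset\R$, write $S_I=I+i\R$ and let
$p_X:X\times S_I\to X$ be the projection. Given a smooth closed real
$(1,1)$-form $\theta$ on $X$, a \emph{$\theta$-psh subgeodesic} is a family
$(\phi_s)_{s\in I}$ of $\theta$-psh functions for which
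$\phi(x,\tau):=\phi_{\operatorname{Re}\tau}(x)$ is $p_X^*\theta$-psh on
$X\times S_I$.

\begin{maintheorem}[Li--Sun--Wang--Zhou]\label{thm:main}
Let $\Omega$ be a smooth positive volume form on a connected compact K\"ahler
manifold $X$ with $-K_X$ pseudoeffective, and put $\theta=\Ric(\Omega)$.
Suppose that $(\phi_s)_{s\in I}$ is a $\theta$-psh subgeodesic, that each
$e^{-\phi_s}$ is integrable, and that
\[
 F(s):=-\log\int_Xe^{-\phi_s}\Omega
\]
is affine. Then there exists $\mathcal V\in H^0(X,T^{1,0}_X)$ with the
following properties, where $(G_r)_{r\in\R}$ denotes the flow of
$\operatorname{Re}\mathcal V=(\mathcal V+\overline{\mathcal V})/2$.
\begin{enumerate}[\upshape(i),itemsep=0.35em]
\item $\iota_{\partial/\partial\tau+\mathcal V/2}
 \bigl(p_X^*\theta+\ddc_{x,\tau}(\phi-F)\bigr)=0$ as a current on
 $X\times S_I$.
\item $G_{s-s_0}^*(\theta+\ddc_X\phi_s)=\theta+\ddc_X\phi_{s_0}$ for all
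 $s,s_0\in I$.
\item $G_{s-s_0}^*\bigl(e^{F(s)-\phi_s}\Omega\bigr)
 =e^{F(s_0)-\phi_{s_0}}\Omega$ for all $s,s_0\in I$.
\end{enumerate}
\end{maintheorem}

In \cite[Sections~9--11]{LSWZ26}, this theorem is used to prove uniqueness and
reductivity theorems for twisted K\"ahler--Einstein currents in big classes,
which answer questions of Darvas--Zhang \cite{DZ24} and Dervan--Reboulet
\cite{DR24}. Those deductions need only the statement of
Theorem~\ref{thm:main}, and we do not repeat them.

\medskip
Here is the idea of the proof. Put $Q=\phi-F$. All three assertions follow once
we have a holomorphic field $\partial/\partial\tau+V$ that is divergence-free
for the measure $e^{-Q}\Omega\,ds\,dt$, where $\tau=s+it$. We replace $Q$ by a
smooth approximation from above. On $X\times[a,b]$ we then take the
divergence-free gradient field $\xi$ whose flux through each end is constant
and has total mass one. This is a classical Neumann problem.

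Let $N(s)$ be the squared $L^2$ norm of $d\tau(\xi)$ on the fiber over $s$. The
Cauchy--Schwarz inequality gives $N\geq1$, and the boundary condition makes
$N(a)$ and $N(b)$ close to $1$. Bochner's identity says that $N''/4$ is the
fiber integral of $|\dbar\xi|^2$ plus a curvature term, which is almost
nonnegative. Hence $\dbar\xi$ is small. A compactness lemma of Rellich type
then produces a holomorphic limit.

The proofs in \cite{Ber15} and \cite[Sections~3--8]{LSWZ26} solve an equation on
each fiber separately, with the velocity $\dot Q_s$ as its right-hand side. In
\cite{LSWZ26} this calls for the openness theorem, kinetic estimates for $Q$
and its approximations, a uniform inverse for $\dbar$, smooth dependence of
Green operators, and the curvature formula for direct images. Siu's analyticity
theorem is used to control the loss of positivity, and a further argument shows
that the resulting fields do not depend on $s$. None of these steps occurs
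here. The velocity of $Q$ never enters an estimate, and our limit is
holomorphic in $x$ and $\tau$ jointly, so it is automatically independent of
$s$. We use three classical results: Demailly's regularization, H\"ormander's
estimate in $\C^{n+1}$, and elliptic regularity for the Neumann problem.

\medskip
Several ingredients come from earlier work. The plan of regularizing $Q$ and
showing that a Bochner term tends to zero is Berndtsson's, and
Lemma~\ref{lem:bochner} is a total-space counterpart of his curvature formula
\cite[Theorem~3.1]{Ber15}. The same mechanism produces holomorphic forms in the
hard Lefschetz theorem of Demailly--Peternell--Schneider \cite{DPS01}; see also
Wu \cite{Wu19}. Applying Bochner's formula to the solution of a boundary value
problem is the method of Reilly \cite{Rei77}, which Kolesnikov and Milman use
for inequalities of Brunn--Minkowski type; see \cite{KM22}. The local
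decomposition in the proof of Lemma~\ref{lem:compact} is adapted from
\cite[Lemma~5.1]{LSWZ26}, whose authors credit \cite[Lemma~6.5]{Ber15}. We
apply it on the total space and up to the boundary, where it yields strong
compactness. Our last step is a global form of the flow-box argument of
\cite[Lemma~8.3]{LSWZ26}. No result of \cite{Ber15} or \cite{LSWZ26} is assumed.

\medskip
Section~\ref{sec:setup} fixes notation and states the results of Demailly and
H\"ormander. Section~\ref{sec:neumann} treats the Neumann problem,
Section~\ref{sec:compact} the compactness lemma, and Section~\ref{sec:limit}
the limit. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:solution}.

\section{Notations and preliminaries}\label{sec:setup}

\subsection{Conventions and normalization}

Let $n=\dim X$ and fix a K\"ahler form $\omega$ on $X$. We write
$\ddc=i\partial\dbar$, $\tau=s+it$ and
$\partial_\tau=\frac12(\partial_s-i\partial_t)$. A volume form that equals
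$e^{-\varphi}$ times Lebesgue measure in holomorphic coordinates has Ricci form
$\ddc\varphi$. Set
\[
 Y=X\times S_I,\qquad
 \widehat\omega=p_X^*\omega+i\,d\tau\wedge d\bar\tau,\qquad
 \Omega_Y=p_X^*\Omega\wedge ds\wedge dt,
\]
so that $\Ric(\Omega_Y)=p_X^*\theta$. For a function $q$ on $Y$ put
$\Theta_q=p_X^*\theta+\ddc q$. Since $F$ is affine, $Q=\phi-F$ satisfies
\begin{equation}\label{eq:normalization}
 \Theta_Q\geq0,\qquad \int_Xe^{-Q_s}\Omega=1\quad\text{for every }s\in I.
\end{equation}

Vector fields are of type $(1,0)$, and $\xi^0:=d\tau(\xi)$. For
$\alpha=i\sum\alpha_{k\bar l}\,dz^k\wedge d\bar z^l$ we write
$\alpha[\xi,\bar\xi]=\sum\alpha_{k\bar l}\,\xi^k\overline{\xi^l}$. Pointwise
norms are taken with respect to $\widehat\omega$; in particular
$|\xi|\geq|\xi^0|$. A function or vector field on $Y$ is \emph{invariant} if it
does not depend on $t$. We regard invariant objects as defined on $X\times I$,
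but $\dbar$ always means the operator on $Y$.

Until the end of Section~\ref{sec:limit} we fix an interval
$J=[a,b]\subset I$ with $a<b$, and put
\[
 M=X\times J,\qquad M^\circ=X\times(a,b),\qquad d\nu=\Omega\,ds,\qquad
 \kappa(s)=(s-a)(b-s).
\]
The space $L^2(M)$ is formed with the measure $\nu$.

\subsection{Gradient and weighted divergence}

The gradient $\nabla f$ of a complex-valued function is defined by
$\langle\xi,\nabla f\rangle=\xi(\bar f)$ for all $\xi$. Locally
$(\nabla f)^k=\sum_l g^{\bar lk}\partial_{\bar l}f$, where $(g_{k\bar l})$ is
the matrix of $\widehat\omega$. If $f$ is invariant, then
$(\nabla f)^0=\frac12\partial_sf$. We use the same notation on $X$. By Stokes'
theorem, $\int_X|\dbar_Xf|^2\omega^n=\int_X|\partial_Xf|^2\omega^n$. Together
with the Poincar\'e inequality, this shows that
\begin{equation}\label{eq:coercive}
 \|\nabla f\|_{L^2}\ \text{ is an equivalent norm on }H^1(X)/\C
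 \text{ and on }H^1(M)/\C,
\end{equation}
where $H^1$ is the Sobolev space.

Let $q$ be a smooth real invariant function, and put $d\mu_s=e^{-q_s}\Omega$.
The divergence $\dv_q\xi$ is defined by
$\mathcal L_\xi(e^{-q}\Omega_Y)=(\dv_q\xi)\,e^{-q}\Omega_Y$. If
$e^{-q}\Omega_Y$ has density $e^{-\varphi}$ in holomorphic coordinates on $Y$,
then
\[
 \dv_q\xi=\sum_k\bigl(\partial_k\xi^k-\varphi_k\xi^k\bigr),\qquad
 \Theta_q=\ddc\varphi .
\]
For smooth invariant $\xi$ and $h$, the Leibniz rule and Stokes' theorem on $X$
give
\begin{equation}\label{eq:stokes}
 \int_X\bigl(\xi(h)+h\dv_q\xi\bigr)\,d\mu_s
 =\frac12\frac{d}{ds}\int_Xh\,\xi^0\,d\mu_s .
\end{equation}

\subsection{Regularization and H\"ormander's estimate}

\begin{theorem}[{Demailly \cite[Th\'eor\`eme~9.1]{Dem82}; see also
\cite{Dem92}}]\label{thm:demailly}
Let $(Z,\omega_Z)$ be a K\"ahler manifold, $Z'\Subset Z$ an open set, $\gamma$
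a smooth real $(1,1)$-form, and $\psi$ a quasi-psh function with
$\gamma+\ddc\psi\geq0$. On $Z'$ there are smooth functions $\psi_j$ decreasing
pointwise to $\psi$, and a decreasing sequence of continuous functions
$\lambda_j\geq0$ tending to $0$ almost everywhere, such that
$\gamma+\ddc\psi_j\geq-\lambda_j\omega_Z$.
\end{theorem}

Apply this to $Q$ on $X\times(S_I/2\pi i\mathbb Z)$, and average $\psi_j$ and
$\lambda_j$ over $t\in[0,2\pi]$. We obtain smooth invariant functions $q_j$ and
continuous invariant functions $\lambda_j\geq0$ on a neighborhood of $M$ with
\begin{equation}\label{eq:approx}
 q_j\searrow Q\ \text{everywhere},\qquad
 \Theta_{q_j}\geq-\lambda_j\widehat\omega,\qquad
 \lambda_j\searrow0\ \text{almost everywhere}.
\end{equation}
In particular $\lambda_j\leq C$ and $\ddc q_j\geq-C\widehat\omega$ on $M$, with
$C$ independent of $j$. Put
\[
 m_j(s)=\int_Xe^{-q_{j,s}}\Omega,\qquad w_j=\kappa e^{-q_j},\qquad
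 w=\kappa e^{-Q},\qquad \|\cdot\|_j^2=\int_M|\cdot|^2w_j\,d\nu .
\]
By \eqref{eq:normalization} and monotone and dominated convergence,
\begin{equation}\label{eq:masses}
 m_j(s)\nearrow1\ \text{ for every }s\in J,\qquad
 \sqrt{w_j}\longrightarrow\sqrt w\ \text{ in }L^2(M).
\end{equation}

\begin{theorem}[{H\"ormander \cite[Lemma~4.4.1]{Hor90}}]\label{thm:hormander}
Let $D\subset\C^d$ be a pseudoconvex domain, and let $\varphi\in C^\infty(D)$
satisfy $\ddc\varphi\geq A\,\ddc|z|^2$ for a constant $A>0$. Suppose that
$u\in C^\infty(D)$ and that $u$ and $\dbar u$ lie in $L^2(D,e^{-\varphi})$. If
$h$ is the orthogonal projection of $u$ onto the holomorphic functions in this
space, then, with respect to Lebesgue measure,
\[
 \int_D|u-h|^2e^{-\varphi}\leq\frac2A\int_D|\dbar u|^2e^{-\varphi}.
\]
\end{theorem}

This is the usual estimate for the $\dbar$-equation, because $u-h$ is the
solution of $\dbar v=\dbar u$ with least norm.

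\section{\texorpdfstring{The Neumann problem and the $L^2$ estimate}{The Neumann problem and the L2 estimate}}
\label{sec:neumann}

In this section $q$ is any smooth real function on $M$. We write
$d\mu_s=e^{-q_s}\Omega$ and $m(s)=\mu_s(X)$.

\subsection{A Bochner identity for divergence-free gradients}

\begin{lemma}\label{lem:bochner}
Let $f\in C^\infty(M,\C)$, and suppose that $\xi=\nabla f$ satisfies
$\dv_q\xi=0$. Then $N(s):=\int_X|\xi^0|^2d\mu_s$ satisfies
\begin{equation}\label{eq:bochner}
 \frac14N''(s)=\int_X\bigl(|\dbar\xi|^2+\Theta_q[\xi,\bar\xi]\bigr)\,d\mu_s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be the invariant vector field obtained by contracting the tensor
$\dbar\xi$ with $\bar\xi$, so that
$\eta^k=\sum_l\overline{\xi^l}\,\partial_{\bar l}\xi^k$. Applying
$\partial_{\bar l}$ to the equation $\dv_q\xi=0$ gives
\[
 \sum_k\bigl(\partial_k\partial_{\bar l}\xi^k
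 -\varphi_k\,\partial_{\bar l}\xi^k\bigr)=\sum_k\varphi_{k\bar l}\,\xi^k .
\]
Therefore
\[
 \dv_q\eta=\sum_{k,l}\overline{\partial_{\bar k}\xi^l}\;\partial_{\bar l}\xi^k
 +\Theta_q[\xi,\bar\xi].
\]
At the center of a system of K\"ahler normal coordinates,
$\partial_{\bar l}\xi^k=\partial_{\bar k}\partial_{\bar l}f$ is symmetric in
$k$ and $l$. So the sum on the right is $|\dbar\xi|^2$. By \eqref{eq:stokes}
for the field $\eta$ and $h=1$, the right-hand side of \eqref{eq:bochner}
equals $\frac12\frac d{ds}\int_X\eta^0\,d\mu_s$.

Next, $\overline{\eta^0}=\xi\bigl(\overline{\xi^0}\bigr)$. Hence
\eqref{eq:stokes} for the field $\xi$ and $h=\overline{\xi^0}$ gives
$\int_X\overline{\eta^0}\,d\mu_s=\frac12N'(s)$. This number is real, and
\eqref{eq:bochner} follows.
\end{proof}

\subsection{Solution of the Neumann problem}

\begin{proposition}\label{prop:neumann}
Assume that $m\leq1$ on $J$. There is $f\in C^\infty(M,\C)$ such that
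$\xi=\nabla f$ satisfies $\dv_q\xi=0$ and
\begin{align}
 \int_M|\xi|^2\,\kappa e^{-q}\,d\nu&\geq\frac{(b-a)^3}{6},\label{eq:lower}\\
 \int_M\bigl(|\dbar\xi|^2+\Theta_q[\xi,\bar\xi]\bigr)\,\kappa e^{-q}\,d\nu
 &\leq\frac{b-a}{4}\Bigl(\frac1{m(a)}+\frac1{m(b)}-2\Bigr).\label{eq:upper}
\end{align}
\end{proposition}

\begin{proof}
We solve
\begin{equation}\label{eq:neumann}
 \dv_q\nabla f=0\ \text{ on }M,\qquad
 \tfrac12\partial_sf=\frac1{m(s)}\ \text{ for }s\in\{a,b\}.
\end{equation}
By \eqref{eq:stokes}, the weak form of this problem is
\[
 \int_M\langle\nabla f,\nabla h\rangle\,e^{-q}d\nu
 =\frac1{2m(b)}\int_X\bar h\,d\mu_b-\frac1{2m(a)}\int_X\bar h\,d\mu_a
 \qquad\text{for all }h\in H^1(M).
\]
The right-hand side is continuous in $h$ by the trace theorem, and it vanishes
on constants. So \eqref{eq:coercive} and the Riesz representation theorem give
a weak solution $f$. Up to first-order terms, $\dv_q\nabla$ is a positive
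multiple of the Laplace--Beltrami operator of a product metric on $M$, and
$\partial_s$ is normal to $\partial M$. Elliptic regularity for the Neumann
problem \cite[Chapter~5, \S7]{Tay11} therefore shows that $f$ is smooth up to
the boundary and satisfies \eqref{eq:neumann}.

By \eqref{eq:stokes} with $h=1$, the flux $\int_X\xi^0d\mu_s$ does not depend
on $s$. It equals $1$ at $s=a$. The Cauchy--Schwarz inequality gives
$1\leq N(s)m(s)$, and together with the boundary condition we get
\[
 N\geq1\ \text{ on }J,\qquad N(a)=\frac1{m(a)},\qquad N(b)=\frac1{m(b)}.
\]
Since $|\xi|\geq|\xi^0|$ and $\int_J\kappa\,ds=(b-a)^3/6$, this proves
\eqref{eq:lower}. Integrating by parts twice, we also find
\begin{align*}
 \int_J\kappa N''\,ds&=(b-a)\bigl(N(a)+N(b)\bigr)-2\int_JN\,ds\\
 &\leq(b-a)\Bigl(\frac1{m(a)}+\frac1{m(b)}-2\Bigr).
\end{align*}
By Lemma~\ref{lem:bochner}, this is \eqref{eq:upper}.
\end{proof}

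\section{\texorpdfstring{$L^2$ compactness with singular weights}{L2 compactness with singular weights}}
\label{sec:compact}

We return to the sequence $q_j$ of \eqref{eq:approx}. The weights $w_j$ vanish
on $\partial M$ and need not be uniformly bounded. However,
$-\log w_j=q_j-\log\kappa$ is quasi-psh uniformly in $j$, because $-\log\kappa$
is convex. This is enough for a version of Rellich's lemma.

\begin{lemma}\label{lem:compact}
Let $\xi_j$ be smooth invariant vector fields on $M$ with
$\|\xi_j\|_j^2+\|\dbar\xi_j\|_j^2\leq1$. Then the sequence $\sqrt{w_j}\,\xi_j$
is relatively compact in $L^2(M)$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many closed cubes, each contained in a coordinate chart.
Let $K$ be one of them, and let $u_j$ be one of the components of $\xi_j$ in
the frame $\partial_\tau,\partial_{z^1},\dots,\partial_{z^n}$. It suffices to
show that $\sqrt{w_j}\,u_j$ is relatively compact in $L^2(K\times J)$.

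Let $k$ be a large integer. Divide $K$ into $k^{2n}$ equal closed cubes $P$,
and divide $J$ into $k$ equal intervals $J'$. Let $P^*$ be the open cube with
the same center as $P$ and twice the side. The cubes $P^*$ lie in a fixed
compact subset of the chart, and no point belongs to more than $3^{2n}$ of
them. Below, $C$ denotes constants independent of $j$, $k$, $P$ and $J'$.

Fix $P$ and $J'$, with centers $z_0$ and $s_0$. Using the coordinate
$\zeta=e^\tau$, consider the pseudoconvex domain
\[
 D=P^*\times\{\zeta:\log|\zeta|\in\operatorname{int}J'\}\subset\C^{n+1}
\]
with the weight
\[
 \varphi_j=q_j-\log\kappa+k^2\bigl(|z-z_0|^2+(s-s_0)^2\bigr),
 \qquad s=\log|\zeta|.
\]
On $D$, the Euclidean metric and Lebesgue measure are uniformly comparable to
$\widehat\omega$ and $\Omega_Y$. The last term of $\varphi_j$ is bounded by
$C$, so $e^{-\varphi_j}$ is uniformly comparable to $w_j$. Since
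$\ddc q_j\geq-C\widehat\omega$ and $-\log\kappa$ is convex, we have
$\ddc\varphi_j\geq C^{-1}k^2\,\ddc(|z|^2+|\zeta|^2)$ when $k$ is large.

Let $h_j$ be the orthogonal projection of $u_j$ onto the holomorphic functions
in $L^2(D,e^{-\varphi_j})$. Rotations of $\zeta$ preserve $u_j$ and
$\varphi_j$, so they preserve $h_j$. Hence $h_j$ is a holomorphic function of
$z\in P^*$ alone. Theorem~\ref{thm:hormander} gives
\begin{equation}\label{eq:local}
 \int_{P^*\times J'}|u_j-h_j|^2w_j\,d\nu
 \leq\frac C{k^2}\int_{P^*\times J'}|\dbar u_j|^2w_j\,d\nu .
\end{equation}
A projection does not increase norms, and $w_j\geq w_1$. Thus
$\int_{P^*\times J'}|h_j|^2w_1\,d\nu\leq C$, so for fixed $k$ the sequence
$h_j$ is bounded in the unweighted space $L^2(P^*)$. By Montel's theorem it is
relatively compact in $C^0(P)$. By \eqref{eq:masses}, the sequence
$\sqrt{w_j}\,h_j$ is then relatively compact in $L^2(P\times J')$.

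Let $H_j$ be the function on $K\times J$ that equals the corresponding $h_j$ on
each box $P\times J'$. Then $\sqrt{w_j}\,H_j$ is relatively compact in
$L^2(K\times J)$. Summing \eqref{eq:local} over the boxes gives
\[
 \bigl\|\sqrt{w_j}\,u_j-\sqrt{w_j}\,H_j\bigr\|_{L^2(K\times J)}\leq C/k
 \qquad\text{for all }j.
\]
Since $k$ is arbitrarily large, the sequence $\sqrt{w_j}\,u_j$ is totally
bounded.
\end{proof}

\section{\texorpdfstring{Passage to the limit on $X\times J$}{Passage to the limit on X x J}}
\label{sec:limit}

\begin{proposition}\label{prop:limit}
There is $V\in H^0(X,T_X^{1,0})$ such that
\begin{equation}\label{eq:divfree}
 \int_M\bigl(\tfrac12\partial_sh+V(h)\bigr)\,e^{-Q}\,d\nu=0
 \qquad\text{for all }h\in C_c^\infty(M^\circ).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:masses}, Proposition~\ref{prop:neumann} applies to each $q_j$.
Divide the function it provides by a positive constant, to obtain $f_j$ such
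that $\xi_j=\nabla f_j$ satisfies
\begin{equation}\label{eq:unit}
 \dv_{q_j}\xi_j=0,\qquad \|\xi_j\|_j^2+\|\dbar\xi_j\|_j^2=1 .
\end{equation}
By \eqref{eq:lower}, the constants we divide by are bounded away from zero. Put
$W_j=\sqrt{w_j}\,\xi_j$. Since $m_j(a)$ and $m_j(b)$ tend to $1$, the estimate
\eqref{eq:upper} and the curvature bound in \eqref{eq:approx} give
\begin{equation}\label{eq:defect}
 \|\dbar\xi_j\|_j^2\leq\int_M\lambda_j|W_j|^2\,d\nu+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 1: the limit is nonzero.}
By Lemma~\ref{lem:compact}, we may pass to a subsequence for which $W_j\to W$
in $L^2(M)$. Then $|W_j|^2\to|W|^2$ in $L^1(M)$. The functions $\lambda_j$ are
uniformly bounded and tend to $0$ almost everywhere, so the right-hand side of
\eqref{eq:defect} tends to $0$. Thus $\|\dbar\xi_j\|_j\to0$, and
\eqref{eq:unit} gives $\|W\|_{L^2(M)}=1$. Since $0<w<\infty$ almost everywhere,
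$\xi:=W/\sqrt w$ is a nonzero invariant vector field.

\smallskip
\noindent\emph{Step 2: the limit is holomorphic and divergence-free.}
On $M^\circ$, the functions $w_j^{-1/2}$ are dominated by the continuous
function $w_1^{-1/2}$ and converge pointwise to $w^{-1/2}$. Hence
$\xi_j\to\xi$ and $\dbar\xi_j\to0$ in $L^2_{\mathrm{loc}}(M^\circ)$. So $\xi$
is holomorphic on $X\times S_{(a,b)}$. A holomorphic field that is independent
of $t$ is independent of $\tau$. As $X$ is compact and connected, it follows
that
\[
 \xi=c\,\partial_\tau+V,\qquad c\in\C,\quad V\in H^0(X,T_X^{1,0}).
\]
By \eqref{eq:masses}, the fields
$e^{-q_j}\xi_j=\kappa^{-1}\sqrt{w_j}\,W_j$ converge to $e^{-Q}\xi$ in
$L^1_{\mathrm{loc}}(M^\circ)$. For $h\in C_c^\infty(M^\circ)$ we have
$\int_M\xi_j(h)\,e^{-q_j}d\nu=0$ by \eqref{eq:stokes} and \eqref{eq:unit}.
Therefore
\begin{equation}\label{eq:limitdiv}
 \int_M\xi(h)\,e^{-Q}\,d\nu=0\qquad\text{for all }h\in C_c^\infty(M^\circ).
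\end{equation}

\smallskip
\noindent\emph{Step 3: the constant $c$ is nonzero.}
Choose $0\leq\chi\in C_c^\infty((a,b))$ with $\int\chi\,ds=1$, and set
$v_j=\int\chi(s)f_j(\cdot,s)\,ds\in C^\infty(X)$. The gradient $\nabla v_j$ is
the $\chi$-average of the $T_X$-component of $\xi_j$, so $\nabla v_j\to V$ in
$L^2(X)$. By \eqref{eq:coercive}, $V=\nabla v$ for some $v\in H^1(X)$. Since
$\dbar v$ is smooth, so is $v$.

Suppose that $c=0$. Taking $h=\chi(s)\overline{v(x)}$ in \eqref{eq:limitdiv}
gives $\int_M\chi\,|V|^2e^{-Q}d\nu=0$. Then $V=0$ and so $\xi=0$, contrary to
Step~1. Hence $c\neq0$, and $V/c$ satisfies \eqref{eq:divfree}.
\end{proof}

\section{Solution to Berndtsson's problem}\label{sec:solution}

\subsection{One vector field for the whole interval}

\begin{proposition}\label{prop:global}
There is $V\in H^0(X,T_X^{1,0})$ such that $\xi=\partial_\tau+V$ satisfies
\begin{equation}\label{eq:global}
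 \int_Y\xi(h)\,e^{-Q}\,\Omega_Y=0\qquad\text{for all }h\in C_c^\infty(Y).
\end{equation}
\end{proposition}

\begin{proof}
Exhaust $I$ by compact intervals $J_1\subset J_2\subset\cdots$. Let
$\mathcal A_k$ be the set of $V\in H^0(X,T_X^{1,0})$ that satisfy
\eqref{eq:divfree} for $J=J_k$. By Proposition~\ref{prop:limit}, the
$\mathcal A_k$ form a decreasing sequence of nonempty affine subspaces of a
finite-dimensional space. The sequence is therefore eventually constant, and we
can choose $V\in\bigcap_k\mathcal A_k$. Given $h\in C_c^\infty(Y)$, we obtain
\eqref{eq:global} by applying \eqref{eq:divfree} to $\int_\R h\,dt$, with $k$
large.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V$ and $\xi$ from Proposition~\ref{prop:global}, and put
$\mathcal V=2V$. Let $(\Lambda_z)_{z\in\C}$ be the holomorphic flow of $V$,
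which exists because $X$ is compact. For real $r$, $\Lambda_r$ is the flow of
$V+\overline V=\operatorname{Re}\mathcal V$; that is, $\Lambda_r=G_r$. The map
\[
 \Psi:Y\longrightarrow Y,\qquad \Psi(x,\tau)=(\Lambda_\tau(x),\tau),
\]
is a biholomorphism with $\Psi_*\partial_\tau=\xi$. Define
\[
 \widetilde Q=Q\circ\Psi-\log\frac{\Psi^*\Omega_Y}{\Omega_Y}.
\]
Then $\Psi^*(e^{-Q}\Omega_Y)=e^{-\widetilde Q}\Omega_Y$. Taking Ricci currents
gives $\Psi^*\Theta_Q=\Theta_{\widetilde Q}$, and $\widetilde Q$ is
$p_X^*\theta$-psh. Since $\Psi$ preserves $\tau$, we also have
\begin{equation}\label{eq:fiber}
 G_s^*\bigl(e^{-Q_s}\Omega\bigr)=e^{-\widetilde Q(\cdot,s)}\Omega
 \qquad\text{for every }s\in I.
\end{equation}

Changing variables by $\Psi$ in \eqref{eq:global}, we find that
$\partial_\tau e^{-\widetilde Q}=0$ in the sense of distributions. The locally
integrable function $e^{-\widetilde Q}$ is real, so both its $s$-derivative and
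its $t$-derivative vanish. Thus, for each $\sigma\in\C$, the equality
$\widetilde Q(x,\tau+\sigma)=\widetilde Q(x,\tau)$ holds almost everywhere on
the set where both sides are defined. Two quasi-psh functions that agree almost
everywhere agree everywhere. Hence $\widetilde Q$ does not depend on $\tau$.

It follows that $\iota_{\partial_\tau}\Theta_{\widetilde Q}=0$. Pushing forward
by $\Psi$ gives $\iota_\xi\Theta_Q=0$, which is (i). By \eqref{eq:fiber}, the
measure $G_s^*(e^{-Q_s}\Omega)$ does not depend on $s$. Comparing $s$ with
$s_0$ and applying $G_{-s_0}^*$ gives (iii). Finally, (ii) follows from (iii)
by taking Ricci currents on $X$, since
$\Ric(e^{-Q_s}\Omega)=\theta+\ddc_X\phi_s$.
\end{proof}

\end{document}
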